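# Stably rational norm one tori: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every étale algebra $A$ over any field, whether its norm one torus $T_A$ is stably rational. This extends the tensor product theorem of Florence, Hoshi and Yamasaki beyond coprime degrees and gives a converse to it. For a field extension $K/k$, we show that $T_K$ is stably rational exactly when $K$ is a tensor product of extensions of pairwise coprime degrees taken from three explicit families. We also prove the conjecture of Hoshi and Yamasaki on $\mathrm{PSL}_2(2^d)$.

## 1. Introduction

Let $k$ be a field and $A\ne0$ an étale $k$-algebra. Put $R_A=R_{A/k}\mathbb G_m$, and let $T_A$ be the kernel of the norm $R_A\to\mathbb G_m$. Let $L/k$ be a finite Galois extension, with group $G$, that splits all algebras under discussion. Let $X=\mathrm{Hom}_k(A,L)$. The *index* of $A$, or of $X$, is the gcd of the lengths of the $G$-orbits on $X$.

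**Definition.** Let $Q\le G$ be a $p$-subgroup.

* $Q$ is of *cyclic type* if it has a normal subgroup $Q_0$ such that $Q/Q_0$ is cyclic, and a subgroup of $Q$ fixes a point of $X$ exactly when it lies in $Q_0$. We allow $Q_0=Q$.
* $Q$ is of *dihedral type* if $p=2$ and it has a normal subgroup $Q_0$ such that $Q/Q_0$ is generated by two distinct involutions $s,t$, and a subgroup of $Q$ fixes a point of $X$ exactly when its image in $Q/Q_0$ meets $\langle st\rangle$ trivially.

In both cases $Q_0$ is the intersection of the subgroups of $Q$ that are maximal among those with a fixed point. Hence $N_G(Q)$ acts on $\bar Q:=Q/Q_0$.

### Previous results

Florence, Hoshi and Yamasaki [FHY, §7] proved the following. If $A$ and $B$ have coprime indices and $T_A,T_B$ are stably (resp. retract) rational, then so are $T_{A\otimes B}$ and $T_A\otimes T_B$. Here the tensor product of tori is taken on character lattices. They also proved a converse for $T_{A\otimes B}$ when the splitting fields of $A$ and $B$ are linearly disjoint.

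Retract rationality of $T_A$ was settled by Hasegawa, Kanai and Oki. In our terminology, their result is as follows.

**Theorem HKO** ([HKO1, Theorems 1.2 and 1.3], [HKO2, §1]). *$T_A$ is retract rational if and only if every Sylow subgroup of $G$ is of cyclic or dihedral type.*

Stable rationality was known only for special classes.

* For fields, these include Galois extensions [EM], the natural actions of symmetric and alternating groups (see [En], [HY1]), and degrees at most $16$ or a power of $2$ [HY1, HHY, HY3].
* Prime degree was settled in [HY1], except for $\mathrm{SL}_2(2^d)$ in Fermat prime degree at least $17$.
* For general étale algebras, the answer was known for index one, and when $G$ is nilpotent, dihedral, or has only cyclic Sylow subgroups [HKO1, HKO2]. These results extend the field cases in [EM, En, HY2].

Hoshi and Yamasaki [HY3] conjectured the answer for $G=\mathrm{SL}_2(2^d)=\mathrm{PSL}_2(2^d)$, and verified it by computer for $d\le3$.

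### New results

**Theorem A.** *$T_A$ is stably rational if and only if both of the following hold.*

1. *Every Sylow subgroup of $G$ is of cyclic or dihedral type.*
2. *For every odd prime $p$ and every Sylow $p$-subgroup $P$, each element of $N_G(P)$ acts on $\bar P$ as the identity or as inversion.*

When all Sylow subgroups of $G$ are cyclic, this recovers the criteria of [EM, En, HKO2].

**Theorem B.** *Let $A$ and $B$ be étale $k$-algebras.*

1. *If their indices are coprime, there is an isomorphism of tori*
$$T_{A\otimes B}\times R_A\times R_B\;\cong\;T_A\times T_B\times R_{A\otimes B}\times\mathbb G_m .$$
*In this case $T_{A\otimes B}$ is stably (resp. retract) rational if and only if both $T_A$ and $T_B$ are.*
2. *Suppose $T_A$ and $T_B$ are stably (resp. retract) rational. For each prime $p$ dividing both indices, suppose that a Sylow $p$-subgroup $P$ is of cyclic type for both algebras. This is automatic if $p$ is odd or if $A,B$ are fields. Then $T_{A\otimes B}$ is stably (resp. retract) rational if and only if, for each such $p$, one of the two subgroups $P_0$ contains the other. When this holds, $T_A\otimes T_B$ is also stably (resp. retract) rational.*

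The theorem of [FHY] is the case of (2) in which no prime divides both indices.

**Theorem C.** *Let $K/k$ be a finite separable field extension. Then $T_K$ is stably rational if and only if $K\cong K_1\otimes\dots\otimes K_r$, where the degrees of the fields $K_i$ are pairwise coprime and each $K_i/k$ is one of the following:*

1. *a cyclic extension;*
2. *an extension of odd degree $m$ whose Galois closure has dihedral group of order $2m$;*
3. *the fixed field of $H$ in a Galois extension with group $S=\mathrm{SL}_2(2^d)$, $d\ge2$, where $U\le H\le N_S(U)$ for a Sylow $2$-subgroup $U$.*

**Corollary D** (the Hoshi–Yamasaki conjecture). *Let $G=\mathrm{SL}_2(2^d)$ with $d\ge2$, let $H<G$ be a proper subgroup, and let $K=L^H$. The following are equivalent: $T_K$ is stably rational; $T_K$ is retract rational; $U\le H\le N_G(U)$ for some Sylow $2$-subgroup $U$.*

Only the "only if" part of Theorem C uses the classification of finite simple groups.

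To prove Theorem A, we attach to $X$ an Euler characteristic, which must be shown to come from the Burnside ring. We construct an explicit candidate in that ring. An induction argument then reduces the required equality to subgroups on which it can be computed from a polygon.

## 2. Lattices

All $G$-sets are finite, and those called $X$ or $Y$ are nonempty. Let $\varepsilon:\mathbb Z[X]\to\mathbb Z$ be the augmentation. Its kernel $I_X$ is the cocharacter lattice of $T_A$.

A lattice is *invertible* if it is a direct summand of a permutation lattice. By a *resolution* of a lattice $M$ we mean an exact sequence
$$0\to C_2\to C_1\to M\to0$$
with $C_1,C_2$ invertible. We use the following standard facts, dual to those on flabby resolutions ([EM], [CS, §7], [Lo, Chapters 2 and 9]).

* $\mathrm{Ext}^1_{\mathbb ZG}$ vanishes between invertible lattices.
* Invertibility, and the existence of a resolution, pass to direct summands and can be tested on Sylow subgroups.
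* A torus is retract rational if and only if its cocharacter lattice has a resolution. It is stably rational if and only if that lattice has a resolution by permutation lattices.

Let $a(G)$ be the Grothendieck ring of invertible lattices under $\oplus$ and $\otimes$. Let $\Omega(G)$ be the Burnside ring, and let $\lambda:\Omega(G)\to a(G)$ send $[S]$ to $[\mathbb Z[S]]$. We identify $[S]$ with its mark function $H\mapsto|S^H|$.

Given two resolutions of $M$, their fibre product shows that $C_1\oplus C_2'\cong C_1'\oplus C_2$ (Schanuel's lemma). So if $I_X$ has a resolution, the element
$$e(X)=[\mathbb Z[X]]-[C_1]+[C_2]\in a(G)$$
is well defined. It commutes with restriction and inflation. Moreover,
$$T_A\text{ is stably rational}\iff I_X\text{ has a resolution and }e(X)\in\lambda(\Omega(G)).\tag{2.1}$$
For the implication from right to left, add a common invertible summand to $C_1,C_2$ so that $C_1$ is permutation. Then $C_2$ is stably permutation, and adding a further permutation summand makes both permutation. The other implication is clear.

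Write $X\preceq Y$ if every subgroup of prime-power order that fixes a point of $X$ also fixes a point of $Y$. Write $X\approx Y$ if $X\preceq Y$ and $Y\preceq X$. Part (b) below extends reductions in [En, HKO1], and part (c) uses a Bézout splitting as in [FHY].

**Lemma 2.1.**

(a) *If $X\preceq Y$, there is an augmentation-preserving $G$-map $\mathbb Z[X]\to\mathbb Z[Y]$, and $\mathbb Z[X]\otimes I_Y$ is stably permutation.*

(b) *If $X\approx Y$, then $I_X\oplus\mathbb Z[Y]\cong I_Y\oplus\mathbb Z[X]$. Hence $e(X)=e(Y)$ if either is defined. If we assume only that the same $p$-subgroups have fixed points on $X$ and $Y$, the isomorphism holds over $\mathbb Z_{(p)}$.*

(c) *If $X$ and $Y$ have coprime indices, then*
$$I_{X\times Y}\oplus\mathbb Z[X]\oplus\mathbb Z[Y]\cong I_X\oplus I_Y\oplus\mathbb Z[X\times Y]\oplus\mathbb Z .$$

*Proof.* (a) For $x\in X$, every Sylow subgroup of $G_x$ fixes a point of $Y$. So the lengths of the $G_x$-orbits on $Y$ have gcd $1$, and $\mathbb Z[Y]$ contains a $G_x$-fixed element of augmentation $1$. Choosing one for a representative $x$ of each orbit defines the required map $u$. The map $x\mapsto x\otimes u(x)$ splits $\mathbb Z[X\times Y]\to\mathbb Z[X]$, whose kernel is $\mathbb Z[X]\otimes I_Y$.

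(b) Suppose that maps $\alpha:M\to\mathbb Z$ and $\beta:M'\to\mathbb Z$ each factor through the other. Then both projections of their fibre product split, so
$$\ker\alpha\oplus M'\cong\ker\beta\oplus M.\tag{2.2}$$
Apply this to the two augmentations. Over $\mathbb Z_{(p)}$, the construction in (a) needs only one $G_x$-orbit of length prime to $p$.

(c) Choose $\xi\in\mathbb Z[X]^G$ and $\eta\in\mathbb Z[Y]^G$ with $\varepsilon(\xi)+\varepsilon(\eta)=1$. Put
$$M=\{(a,b)\in\mathbb Z[X]\oplus\mathbb Z[Y]:\varepsilon(a)=\varepsilon(b)\},\qquad\alpha(a,b)=\varepsilon(a).$$
Then $\ker\alpha=I_X\oplus I_Y$ and $\mathbb Z[X]\oplus\mathbb Z[Y]=M\oplus\mathbb Z(\xi,-\eta)$. The maps
$$x\otimes y\mapsto(x,y),\qquad(a,b)\mapsto a\otimes\eta+\xi\otimes b$$
between $\mathbb Z[X\times Y]$ and $M$ commute with $\varepsilon$ and $\alpha$. Apply (2.2) and add $\mathbb Z$ to both sides. ∎

Let $p$ and $\ell$ run over the primes dividing $|G|$, and let $P_\ell$ be a Sylow $\ell$-subgroup. Put
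$$X_p=X\sqcup\coprod_{\ell\ne p}G/P_\ell .$$
The same $p$-subgroups have fixed points on $X_p$ and on $X$. For $\ell\neq p$, every $\ell$-subgroup has a fixed point on $X_p$. Thus $X_p$ has $p$-power index and $X\approx\prod_pX_p$.

By Lemma 2.1, $I_X$ and $\bigoplus_pI_{X_p}$ become isomorphic after adding permutation lattices. When they have resolutions, the same lemma gives
$$e(X)-1=\sum_p\bigl(e(X_p)-1\bigr).\tag{2.3}$$

The tori in the next lemma are known to be stably rational [EM, En, HKO1]. We need their Euler characteristics.

**Lemma 2.2.** *Let $(\Gamma,C,Y)$ be one of the following.*

* *$\Gamma=C$ is cyclic and $Y=\Gamma$.*
* *$\Gamma=\langle s,t\rangle$ is dihedral of order $2m\ge4$, with $s,t$ involutions, $C=\langle st\rangle$ and $Y=\Gamma/\langle s\rangle\sqcup\Gamma/\langle t\rangle$.*

*A subgroup fixes a point of $Y$ exactly when it meets $C$ trivially. The lattice $I_Y$ has a resolution, and $e(Y)=\lambda(\omega_\Gamma)$ for an element $\omega_\Gamma\in\Omega(\Gamma)$ with mark $1$ at cyclic subgroups and $-1$ at noncyclic subgroups.*

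*Proof.* The statement on fixed points is clear. For cyclic $\Gamma$, the sequence $0\to\mathbb Z\to\mathbb Z[\Gamma]\to I_Y\to0$ gives $e(Y)=1$.

In the dihedral case, join $g\langle s\rangle$ to $g\langle t\rangle$ by an edge for each $g\in\Gamma$. This gives a $2m$-gon. Its boundary map $\partial:\mathbb Z[\Gamma]\to I_Y$ is onto, with kernel of rank one. Put $\nu=\sum_{c\in C}c$. Then $w=\partial\nu=\partial(s\nu)$ is $\Gamma$-invariant, and $\ker\partial=\mathbb Z(\nu-s\nu)$.

The kernel of $(a,n)\mapsto\partial a-nw$ therefore has basis $(\nu,1),(s\nu,1)$. We obtain
$$0\to\mathbb Z[\Gamma/C]\to\mathbb Z[\Gamma]\oplus\mathbb Z\to I_Y\to0 .$$
Take $\omega_\Gamma=[Y]-[\Gamma]-1+[\Gamma/C]$. A reflection fixes two vertices and a nontrivial rotation fixes none, so the marks are as stated. ∎

A group is *$p$-hypoelementary* if it has a normal $p$-subgroup with cyclic quotient of order prime to $p$. It is *hyperelementary* if it has a cyclic normal subgroup of prime-power index. Call $H\le G$ a *test subgroup* if it is hyperelementary, or $p$-hypoelementary for some $p$. For every prime $\ell$, a test subgroup has a normal Sylow $\ell$-subgroup or a normal $\ell$-complement.

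The next statement is in the spirit of Dress's induction theory [Dr].

**Proposition 2.3.** *An element of $a(G)$ that restricts to zero on every test subgroup is zero.*

*Proof.* We use three classical results from [CR].

* **Conlon** (§§80–81). Two $\mathbb Z_pG$-lattices are isomorphic if their restrictions to all $p$-hypoelementary subgroups are isomorphic.
* **Solomon** (§15). The trivial character is an integral combination of permutation characters $\mathrm{Ind}_H^G1$ with $H$ hyperelementary.
* **Roiter** (§31). If two $G$-lattices are isomorphic over $\mathbb Z_p$ for every $p$, then either embeds in the other with finite index prime to any prescribed positive integer.

Write the element as $x=[M]-[M']$. By Krull–Schmidt cancellation over $\mathbb Z_p$ and Conlon's theorem, $M\otimes\mathbb Z_p\cong M'\otimes\mathbb Z_p$ for every $p$.

By Solomon's theorem, there are $G$-sets $S,S'$ with hyperelementary stabilizers such that $V=\mathbb Z\oplus\mathbb Z[S]$ and $V'=\mathbb Z[S']$ are isomorphic over $\mathbb Q$. Choose a $G$-embedding $f:V\to V'$ of finite index $a$. By Roiter's lemma, choose a $G$-embedding $h:M\to M'$ of finite index $b$ prime to $a$.

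Put $f'=af^{-1}$ and $h'=bh^{-1}$, which are integral maps, and choose integers $u,v$ with $ua+vb=1$. The matrices
$$\begin{pmatrix}f\otimes1&-v(1\otimes h')\\1\otimes h&u(f'\otimes1)\end{pmatrix},\qquad\begin{pmatrix}u(f'\otimes1)&v(1\otimes h')\\-1\otimes h&f\otimes1\end{pmatrix}$$
are mutually inverse. They give
$$(V\otimes M)\oplus(V'\otimes M')\cong(V'\otimes M)\oplus(V\otimes M').$$
Thus $([V]-[V'])x=0$. For hyperelementary $H$ we have $[\mathbb Z[G/H]]\,x=\mathrm{Ind}_H^G\mathrm{Res}_H^Gx=0$. Hence $([V]-[V'])x=x$, and $x=0$. ∎

## 3. The $p$-subgroups

Throughout this section we assume condition (1) of Theorem A. The definitions give the following for $p$-subgroups $Q\le R$.

* If $R$ is of cyclic type, so is $Q$. The group $Q_0=Q\cap R_0$ is the set of elements of $Q$ having a fixed point, and $\bar Q$ embeds in $\bar R$.
* If $R$ is of dihedral type, then $Q$ is of dihedral type when its image in $\bar R$ is noncyclic, and of cyclic type otherwise.

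Suppose a Sylow $p$-subgroup $P$ is of cyclic type. For a $p$-subgroup $Q$, let $W_G(Q)$ be the image of $N_G(Q)$ in $\mathrm{Aut}(\bar Q)$. A Sylow $p$-subgroup $R$ of $N_G(Q)$ acts trivially on $\bar Q\le\bar R$, so $W_G(Q)$ has order prime to $p$.

If $\bar Q\ne1$, the action on its subgroup of order $p$ therefore embeds $W_G(Q)$ in $\mathbb F_p^\times$. If $\bar Q=1$, then $W_G(Q)=1$. Condition (2) of Theorem A says that $W_G(P)\subseteq\{\pm1\}$.

**Lemma 3.1.** *Let the Sylow $p$-subgroup $P$ be of cyclic type.*

(a) *For every $p$-subgroup $Q$ we have $W_G(Q)\subseteq W_G(P)$. Equality holds if $Q\le P$, $\bar Q\neq1$ and $N_G(P)$ normalizes $Q$.*

(b) *If $W_G(P)=1$, then $P\cap[G,G]\le P_0$.*

*Proof.* (a) Assume $\bar Q\ne1$. An element normalizing two $p$-groups $Q\le R$ has the same image in $\mathbb F_p^\times$ for both, since $\bar Q$ and $\bar R$ have the same subgroup of order $p$.

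Suppose $Q$ is not Sylow, and let $R>Q$ be a Sylow $p$-subgroup of $N_G(Q)$. It lies in the kernel $Z$ of $N_G(Q)\to W_G(Q)$. The Frattini argument gives $N_G(Q)=Z\,N_{N_G(Q)}(R)$, so $W_G(Q)\subseteq W_G(R)$. Downward induction on $|Q|$ proves the inclusion. The equality statement follows from the first observation.

(b) By the focal subgroup theorem and Alperin's fusion theorem [Go, Chapter 7], $P\cap[G,G]$ is generated by the groups $[Q,N_G(Q)]$ with $Q\le P$. By (a), each of these lies in $Q_0\le P_0$. ∎

The lemma applies equally to subgroups of $G$. In particular, conditions (1) and (2) pass to subgroups.

**Lemma 3.2.** *If $X$ is transitive, every Sylow subgroup is of cyclic type.*

*Proof.* Suppose the Sylow subgroup $P$ is of dihedral type. Let $D_1,D_2\le P$ be the preimages of $\langle s\rangle,\langle t\rangle$. They have maximal order among the $2$-subgroups with a fixed point. So they are Sylow subgroups of point stabilizers, and are conjugate in $G$. Every $G$-conjugate of $D_1$ inside $P$ is $P$-conjugate to exactly one of $D_1,D_2$.

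By Alperin's fusion theorem, there are $Q\le P$ and $g\in N_G(Q)$ such that $g$ carries a $P$-conjugate of $D_1$ inside $Q$ to a $P$-conjugate of $D_2$. These two subgroups generate $P$, so $Q=P$. But $N_G(P)/P$ has odd order and cannot interchange the two classes. ∎

**Lemma 3.3.** *If all Sylow subgroups are of cyclic type, then $E_X=I_X\otimes I_X$ is invertible, and*
$$0\to E_X\to\mathbb Z[X]\otimes I_X\to I_X\to0\tag{3.1}$$
*is a resolution whose middle term is stably permutation.*

*Proof.* The middle term is stably permutation by Lemma 2.1(a). To show that $E_X$ is invertible, restrict to a Sylow subgroup $P$. Then $X=Y\sqcup S$ with $Y=P/P_0$, and all stabilizers of $S$ lie in $P_0$. Hence $I_X\cong I_Y\oplus\mathbb Z[S]$, and $I_Y\otimes\mathbb Z[S]$ is permutation.

It remains to treat $E_Y$. Compare (3.1) for $Y$ with $0\to\mathbb Z\to\mathbb Z[\bar P]\to I_Y\to0$. Both middle terms are free over $\mathbb Z[\bar P]$, so Schanuel's lemma gives
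$$E_Y\oplus\mathbb Z[\bar P]\cong\mathbb Z\oplus\mathbb Z[\bar P]^{|\bar P|-1}.\tag{3.2}$$
Thus $E_Y$ is invertible. ∎

## 4. Proof of Theorem A

### Sufficiency

Assume (1) and (2). For $H\le G$ with Sylow $p$-subgroup $Q$, put $\delta_p(H)=1$ in the following two cases:

* $p$ is odd and $W_H(Q)=\{\pm1\}$;
* $p=2$ and $Q$ is of dihedral type.

Put $\delta_p(H)=0$ otherwise. We prove that $2\delta_p\in\Omega(G)$ and that
$$e(X)=\lambda\Bigl(1-\sum_p2\delta_p\Bigr).\tag{4.1}$$
By (2.1), this gives stable rationality.

**Step 1: $2\delta_p\in\Omega(G)$.** We use Dress's congruences. A conjugation-invariant integer-valued function $f$ on subgroups lies in $\Omega(G)$ if and only if
$$\sum_{gH\in J/H}f(\langle g\rangle H)\equiv0\pmod{|J/H|}\tag{4.2}$$
whenever $H\trianglelefteq J\le G$ and $J/H$ has prime-power order.

Indeed, necessity is the orbit-counting lemma. For sufficiency, take $H$ of maximal order with $f(H)\ne0$. The congruences show that $|N_G(H)/H|$ divides $f(H)$. Subtract the corresponding multiple of $[G/H]$ and repeat.

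We check (4.2) for $f=2\delta_p$. First let $p$ be odd, and let $Q$ be a Sylow $p$-subgroup of $H$. For $H'=\langle g\rangle H$, choose a Sylow $p$-subgroup $R\ge Q$ of $H'$. Then $Q=R\cap H$ is normalized by $N_{H'}(R)$.

If $\bar Q=1$, then $\bar R$ is a quotient of $R/Q$. This group embeds in the abelian group $H'/H$, so $N_{H'}(R)$ acts trivially on it. All terms of (4.2) vanish.

If $\bar Q\ne1$, Lemma 3.1(a) gives $W_{H'}(R)=W_{H'}(Q)$. When $\delta_p(H)=1$, all terms equal $2$. Otherwise the action on $\bar Q$ defines a character
$$\sigma:J/H\cong N_J(Q)/N_H(Q)\to\{\pm1\}.$$
The term indexed by $gH$ is then $1-\sigma(gH)$, so the sum is $0$ or $|J/H|$.

Now let $p=2$. If $|J/H|$ is odd, all terms are equal. If $J/H$ is a $2$-group, take a Sylow $2$-subgroup $R$ of $J$. The sum for $H\trianglelefteq J$ equals the sum for $R\cap H\trianglelefteq R$. On subgroups of $R$, the function $2\delta_2$ is either zero or the inflation of $1-\omega_{\bar R}$ from Lemma 2.2. So it lies in $\Omega(R)$ and satisfies (4.2).

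**Step 2: test subgroups.** Fix $p$ and a test subgroup $H$, with Sylow $p$-subgroup $Q$. We construct a surjection $\pi:H\to\Gamma$ extending $Q\to\bar Q$, with $\Gamma$ as in Lemma 2.2.

If $H$ has a normal $p$-complement, take $\Gamma=\bar Q$. Otherwise $H=Q\rtimes V$ with $V$ of order prime to $p$, and there are two cases.

* Let $p$ be odd. By Lemma 3.1, $V$ acts on $\bar Q$ through $\{\pm1\}$. Take $\Gamma=\bar Q\rtimes W_H(Q)$, with $C=\bar Q$.
* Let $p=2$. Then $V$ acts trivially on $\bar Q$, and we take $\Gamma=\bar Q$. Triviality is clear in cyclic type. In dihedral type, $V$ permutes the conjugacy classes of $s$ and $t$. Having odd order, it preserves each. So it acts trivially on the Frattini quotient of $\bar Q$, and hence on $\bar Q$.

In every case $C$ is a $p$-group, and a $p$-subgroup of $H$ fixes a point of $X$ exactly when its image meets $C$ trivially. Therefore $X_p\approx Y$ as $H$-sets, with $Y$ as in Lemma 2.2.

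For $H'\le H$, we have $\delta_p(H')=1$ exactly when $\pi(H')$ is noncyclic. For $p=2$ this is the description of subgroups at the start of §3. For odd $p$, the normalizer in $H'$ of a Sylow $p$-subgroup maps onto $\pi(H')$. So $\delta_p(H')=1$ exactly when $\pi(H')$ contains both a nontrivial rotation and a reflection.

Lemmas 2.1(b) and 2.2 now show that $I_{X_p}$ has a resolution over $H$, and that
$$e(X_p|_H)=\lambda(1-2\delta_p)|_H .$$

**Step 3.** Sylow subgroups are test subgroups, so $I_{X_p}$ has a resolution over $G$. By Steps 1 and 2 and Proposition 2.3, $e(X_p)=\lambda(1-2\delta_p)$ in $a(G)$. Formula (2.3) gives (4.1).

### Necessity

Suppose $T_A$ is stably rational. Condition (1) follows from Theorem HKO. Let $p$ be odd and let $P$ be a Sylow $p$-subgroup with $\bar P\ne1$. Any $c\in W_G(P)\subseteq\mathbb F_p^\times$ is induced by some $g\in N_G(P)$ of order prime to $p$. We must show that $c=\pm1$.

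Put $H=P\rtimes\langle g\rangle$ and $Y=H/P_0\langle g\rangle$. The same $p$-subgroups of $H$ have fixed points on $X$ and $Y$. By Lemma 2.1(b), $I_X\oplus\mathbb Z[Y]\cong I_Y\oplus\mathbb Z[X]$ over $\mathbb Z_{(p)}H$.

Lemma 3.3 applies to the $H$-set $Y$. Compare its resolution (3.1) with a permutation resolution of $I_X$. Schanuel's lemma gives $H$-sets $S,S'$ with
$$E_Y\oplus\mathbb Z[S]\cong\mathbb Z[S']\quad\text{over }\mathbb Z_{(p)}H.\tag{4.3}$$

Apply the Brauer quotient, the additive functor
$$M(P)=M^P\Big/\Bigl(pM^P+\sum_{Q<P}\mathrm{tr}_Q^PM^Q\Bigr).$$
We have $\mathbb Z[S](P)=\mathbb F_p[S^P]$. So by (4.3), the Brauer character of $E_Y(P)$ at $g$ is the integer $|S'^H|-|S^H|$.

By (3.2), $E_Y(P)$ has dimension one. It is a quotient of $\hat H^0(\bar P,E_Y)$. Since $\mathbb Z[Y]$ and $\mathbb Z[Y]\otimes I_Y$ are free over $\mathbb Z[\bar P]$, dimension shifting gives $g$-equivariant isomorphisms
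$$\hat H^0(\bar P,E_Y)\cong\hat H^{-1}(\bar P,I_Y)\cong\hat H^{-2}(\bar P,\mathbb Z)\cong\bar P .$$
Hence $g$ acts on $E_Y(P)$ by $c$. The Brauer character value is thus a root of unity of the same order as $c$. As it is an integer, $c=\pm1$. ∎

## 5. Proof of Theorem B

Let $X,Y$ correspond to $A,B$. A subgroup fixes a point of $X\times Y$ exactly when it fixes points of both $X$ and $Y$. The conditions at $p$ in Theorem A and Theorem HKO depend only on which $p$-subgroups have fixed points.

**Part (1).** The isomorphism is Lemma 2.1(c). For each $p$, a Sylow $p$-subgroup fixes a point of one of the two sets, say $Y$. Then the conditions at $p$ hold for $Y$, and they are the same for $X\times Y$ as for $X$. This proves the equivalence.

**Part (2).** The cyclic type hypothesis is automatic for odd $p$ by Theorem HKO, and for fields by Lemma 3.2. Primes not dividing both indices are handled as in part (1).

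At any other prime, let $P_0,P_0'$ be the two subgroups. The subgroups of $P$ with a fixed point on $X\times Y$ are those of $P_0\cap P_0'$. So $P$ is not of dihedral type for $X\times Y$. It is of cyclic type exactly when $P/(P_0\cap P_0')$ is cyclic, that is, when $P_0$ and $P_0'$ are nested. In that case the conditions at $p$ for $X\times Y$ are those for $X$ or for $Y$. This proves the criterion for $T_{A\otimes B}$.

It remains to treat $T_A\otimes T_B$, whose cocharacter lattice is $I_X\otimes I_Y$. Call a lattice *good* if it has a resolution by stably permutation (resp. invertible) lattices. Good lattices are closed under direct sums and under tensoring with permutation lattices. If $M\oplus M'$ and $M'$ are good, then so is $M$.

All $I_{X_p}$ and $I_{Y_\ell}$ are good, by Theorem A (resp. Theorem HKO). By the decomposition in §2, it suffices to show that each $I_{X_p}\otimes I_{Y_\ell}$ is good. If the two indices are coprime, this is the theorem of [FHY] stated in §1. Otherwise $p=\ell$ divides the indices of both $A$ and $B$, and by symmetry we may assume $X_p\preceq Y_p$.

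Rename these two sets $X$ and $Y$, and put $C=\mathbb Z[X]\otimes I_X$. By Lemma 3.3, $E_X$ is invertible. In the stable case it is stably permutation, by Schanuel's lemma applied to (3.1). Also $C\oplus\mathbb Z[X]\cong\mathbb Z[X\times X]$, so Lemma 2.1(a) shows that $C\otimes I_Y$ is stably permutation.

Tensor (3.1) with $I_Y$ and push out along $E_X\otimes I_Y\to E_X\otimes\mathbb Z[Y]$. The pushout $V$ fits into exact sequences
$$0\to E_X\otimes\mathbb Z[Y]\to V\to I_X\otimes I_Y\to0,\qquad0\to C\otimes I_Y\to V\to E_X\to0 .$$
The second splits, because its ends are invertible. The first then shows that $I_X\otimes I_Y$ is good. ∎

## 6. Field extensions

### The three families and Corollary D

A cyclic $p$-group is always of cyclic type, since its subgroups form a chain. Theorem A therefore applies directly to families (1) and (2) of Theorem C.

In family (3), a Sylow $2$-subgroup has a fixed point. For odd $p$, a nontrivial Sylow $p$-subgroup of $\mathrm{SL}_2(q)$, $q=2^d$, is cyclic, and its normalizer is dihedral of order $2(q\pm1)$. So Theorem A applies again. Together with Theorem B(1), this proves the "if" part of Theorem C.

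*Proof of Corollary D.* It remains to show that retract rationality forces the condition on $H$. By Theorem HKO and Lemma 3.2, $U$ is of cyclic type. As $U$ is noncyclic, $U_0\ne1$. The group $N_G(U)$ preserves $U_0$ and is transitive on $U\setminus\{1\}$, so $U_0=U$. After conjugation, $U\le H$. A proper subgroup of $\mathrm{SL}_2(q)$ containing $U$ lies in $N_G(U)$. ∎

*Remark.* The conjecture in [HY3] also predicts two lattice isomorphisms, and these follow too. Write $B=N_G(U)$, and $D_m$ for the dihedral group of order $2m$. Since the flabby class is zero, it suffices to show that

* $\mathbb Z$ is a direct summand of $\mathbb Z[G/C_{q+1}]\oplus\mathbb Z[G/B]^2$, and
* $\mathbb Z[G/D_{q+1}]$ is a direct summand of $\mathbb Z[G/C_{q+1}]\oplus\mathbb Z[G/D_{q-1}]$.

The complements are then stably permutation, of the predicted ranks $q^2+q+1$ and $q^2$. The first statement holds because $q(q-1)$ and $q+1$ are coprime.

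For the second, compare $G/D_{q-1}\sqcup G/G$ with $G/D_{q+1}\sqcup G/B$. Their marks agree on $2$-hypoelementary subgroups. They are $1+q(q+1)/2$ at the trivial group, $1+q/2$ at $C_2$, $2$ at nontrivial subgroups of $C_{q-1}$, and $1$ otherwise. By Conlon's theorem on marks [CR, §81], the two permutation lattices are isomorphic over $\mathbb Z_2$.

Since $|G/B|$ is odd, we may cancel $\mathbb Z_2$. Thus $\mathbb Z_2[G/D_{q+1}]$ is a summand of $\mathbb Z_2[G/D_{q-1}]$. So the identity of $\mathbb Z[G/D_{q+1}]$ is congruent modulo $2$ to a map factoring through $\mathbb Z[G/D_{q-1}]$. Multiplication by $2$ factors through $\mathbb Z[G/C_{q+1}]$, and the second statement follows.

### Completeness of the list

Call a $G$-set *admissible* if it satisfies (1) and (2) of Theorem A. Equivalently, $I_X$ has a permutation resolution. Let $X$ be transitive and admissible, and put $n=|X|$. By Lemma 3.2, each Sylow $p$-subgroup $P$ is of cyclic type. Then $P_0$ is a Sylow subgroup of a point stabilizer, so $|\bar P|$ is the $p$-part $n_p$ of $n$. Lemma 3.1(a) gives:

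$(*)$ *If a $p$-element $x$ is conjugate to $x^v$, then $v\equiv\pm1$ modulo $|\overline{\langle x\rangle}|$.*

A subgroup $N\le P$ is *strongly closed* if every element of $P$ conjugate to an element of $N$ lies in $N$. The subgroup $P_0$ is strongly closed, being the set of elements of $P$ with a fixed point.

We use the classification of finite simple groups and the following three facts.

**(S1)** Let $p$ be odd and let $P$ be a Sylow $p$-subgroup of a nonabelian simple group. Every proper strongly closed subgroup $N$ of $P$ lies in the Frattini subgroup $\Phi(P)$. This is read off from Flores and Foote [FF, Theorem 1.2]: in each case of their list, either $P$ is homocyclic and $N$ has smaller exponent, or $N\le[P,P]$.

**(S2)** In a sporadic group or the Tits group, every nontrivial cyclic Sylow $p$-subgroup $P$ has order $p$, and $|N(P)/C(P)|\ge3$ if $p\ge7$. None of these groups has a proper subgroup of index dividing $15$ [At].

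**(S3)** In a simple group of Lie type in characteristic $r$, a proper subgroup containing a Sylow $r$-subgroup lies in a proper parabolic subgroup (Tits' lemma, [Se, (1.6)]).

**Proposition 6.1.** *Let $S$ be a nonabelian simple group and $H<S$ a proper subgroup with $S/H$ admissible. Then $S\cong\mathrm{SL}_2(2^d)$, and $U\le H\le N_S(U)$ for a Sylow $2$-subgroup $U$.*

*Proof.* Let $p$ divide $n=[S:H]$. Since $S$ is perfect, Lemma 3.1(b) gives $W_S(P)\ne1$, so $p$ is odd. By (S1), $P_0\le\Phi(P)$. As $P/P_0$ is cyclic, so is $P$. Thus $n$ is odd, and the Sylow $p$-subgroups are cyclic for all $p\mid n$.

*Sporadic groups and the Tits group.* For $p\mid n$, fact (S2) and condition (2) force $n_p=p\le5$. So $n\mid15$, which (S2) excludes.

*Alternating groups.* An element $x$ of odd order is conjugate to $x^2$ in the symmetric group, and hence to $x^4$ in the alternating group. By $(*)$, $4\equiv\pm1\pmod{n_p}$ for all $p\mid n$, so $n\mid15$. If $3\mid n$, the Sylow $3$-subgroups are cyclic, which forces $S=A_5$. Otherwise $n=5$, and again $S=A_5$. This group is $\mathrm{SL}_2(4)$ and is covered by the next case.

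*Groups of Lie type.* Write $S=\mathbf G^F/Z(\mathbf G^F)$, with $\mathbf G$ simply connected in characteristic $r$. Let $q$ be the usual field parameter, which is the field size for the Suzuki and Ree groups.

If $r\mid n$, the Sylow $r$-subgroups are cyclic, so $S=\mathrm{PSL}_2(r)$. Condition (2) gives $(r-1)/2\le2$. Thus $S=\mathrm{PSL}_2(5)$, which we regard as $\mathrm{SL}_2(4)$. We may therefore assume $r\nmid n$. By (S3), $H$ lies in a proper parabolic subgroup.

Define
$$v=\begin{cases}-q&\text{for unitary groups of dimension at least }3,\\q^2&\text{for }{}^2D_m\ (m\ge4)\text{ and }{}^2E_6,\\q^3&\text{for }{}^3D_4,\\q&\text{otherwise.}\end{cases}$$
Every semisimple $x\in\mathbf G^F$ is conjugate in $\mathbf G$ to $x^v$. For unitary groups, compare eigenvalues. In the other cases, a power of $F$ fixes $x$ and acts on a maximal torus by $t\mapsto t^v$. Centralizers of semisimple elements of $\mathbf G$ are connected, so by the Lang–Steinberg theorem the conjugacy holds in $\mathbf G^F$ (see [MT]).

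Apply $(*)$ to a generator of a Sylow $p$-subgroup for each $p\mid n$. This gives $n\mid v^2-1$.

On the other hand, the index of a parabolic subgroup is at least the order of its unipotent radical, since it meets the opposite radical trivially. Unless $S=\mathrm{PSL}_2(q)$, the radical of a proper parabolic has order at least $q^2$. For ${}^2D_m$ with $m\ge4$, ${}^2E_6$ and ${}^3D_4$, it has order at least $q^6$. In all these cases $n\ge v^2$, a contradiction.

So $S=\mathrm{PSL}_2(q)$, and $H$ lies between a Sylow $r$-subgroup and its normalizer. Then $q+1$ divides the odd number $n$, so $q$ is even. ∎

**Lemma 6.2.** *Let $X$ be transitive and admissible, and let $p$ divide $|X|$. Suppose that every nontrivial normal subgroup of $G$ has orbits of length divisible by $p$. Then one of the following holds.*

* *$G$ is a cyclic $p$-group.*
* *$G$ is dihedral of order $2p^a$, with $p$ odd.*
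* *$G=\mathrm{SL}_2(2^d)$, acting as in Proposition 6.1.*

*Proof.* Let $P$ be a Sylow $p$-subgroup. The hypothesis says that $P\cap M\not\le P_0$ for every normal subgroup $M\ne1$.

*Case 1: $G$ has an abelian minimal normal subgroup $M$.* Then $M$ is a $p$-group. Its elements with a fixed point form the subgroup $M\cap P_0$, which is normal in $G$ and hence trivial. So $M$ maps isomorphically onto the subgroup of order $p$ of $\bar P$.

The normal subgroup $C=C_G(M)$ contains $P$, and $W_C(P)=1$. Lemma 3.1(b) gives $P\cap[C,C]\le P_0$, so $C$ is abelian. Its $p'$-part and the subgroup $P_0$ are then normal in $G$, so both are trivial. Thus $P=C$ is cyclic, normal and self-centralizing, and $G/P\cong W_G(P)$. This gives the first two alternatives.

*Case 2: the socle of $G$ is a product $S_1\times\dots\times S_m$ of nonabelian simple groups.* Put $P_i=P\cap S_i$. In each minimal normal subgroup some factor has $\bar P_i\ne1$, so by conjugacy all factors do. By Lemma 3.1(b) for $S_1$, the prime $p$ is odd and some $g\in N_{S_1}(P_1)$ inverts $\bar P_1$.

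If $m\ge2$, then $g$ centralizes $P_2$. It would act on the subgroup of order $p$ of the cyclic group $\overline{P_1P_2}$ both by $-1$ and by $1$. Hence $m=1$, and $S\le G\le\mathrm{Aut}(S)$ for $S=S_1$.

We claim that each $S$-orbit in $X$ is admissible for $S$. Let $R$ be a Sylow $\ell$-subgroup of $S$, for any prime $\ell$. Every $\ell$-subgroup of $S$ with a fixed point is $S$-conjugate into $R_0$, and $R_0$ has a fixed point. The stabilizers $S_x$ all have the same order, so each has a Sylow $\ell$-subgroup that is $S$-conjugate to $R_0$. Thus every orbit is $\approx X$ as an $S$-set, which proves the claim.

By Proposition 6.1, $S=\mathrm{SL}_2(q)$ with $q=2^d$, and each $|S_x|$ divides $q(q-1)$. Suppose $G\ne S$. Then $G$ contains a field automorphism $a\mapsto a^{q_0}$ with $1<q_0^2\le q$.

An element $y\in S$ of order $q+1$ acts freely on $X$. Comparing eigenvalues shows that $y$ is $G$-conjugate to $y^{q_0}$. Applying $(*)$ to the primary components of $y$ gives $q+1\mid q_0^2-1$, which is impossible. So $G=S$. ∎

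*End of the proof of Theorem C.* Let $X$ be transitive and admissible, with $n=|X|$.

For any $M\trianglelefteq G$, the set $X/M$ of $M$-orbits is admissible for $G/M$. Indeed, take $M$-invariants in a permutation resolution of $I_X$. The sequence stays exact because $H^1(M,C_2)=0$, and its first two terms remain permutation lattices. Also $I_X^M\cong I_{X/M}$, because all $M$-orbits have the same length.

For each $p\mid n$, choose $M_p\trianglelefteq G$ maximal among the normal subgroups whose orbits have length prime to $p$. Then $|X/M_p|$ has $p$-part $n_p$, and the action of $G/M_p$ on $X/M_p$ is faithful and satisfies the hypotheses of Lemma 6.2.

If $G/M_p$ is cyclic or is $\mathrm{SL}_2(2^d)$ with $d\ge2$, put $Y_p=X/M_p$. If it is dihedral, then $X/M_p$ has $n_p$ or $2n_p$ points, and we let $Y_p$ be a quotient of it with $n_p$ points. Each $Y_p$ is a quotient of $X$ belonging to one of the three families, and $|Y_p|$ has $p$-part $n_p$.

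Suppose that a prime $\ell\ne p$ divides $|Y_p|$. Then $G/M_p$ is nonabelian simple. The orbits of $M_\ell$ have length prime to $\ell$, so $M_\ell$ is not transitive on $Y_p$. Its image in the simple group $G/M_p$ is therefore trivial, that is, $M_\ell\le M_p$. Hence $G/M_\ell$ is nonsolvable, and so simple by Lemma 6.2. It follows that $M_\ell=M_p$ and $Y_\ell=Y_p$.

The distinct sets among the $Y_p$ thus have pairwise coprime sizes with product $n$. Their product is a transitive $G$-set with $n$ points, so the natural map from $X$ to it is a bijection. Under the Galois correspondence, this is the required decomposition of $K$. ∎

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[CS] J.-L. Colliot-Thélène, J.-J. Sansuc, Principal homogeneous spaces under flasque tori: applications, *J. Algebra* 106 (1987).

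[CR] C. W. Curtis, I. Reiner, *Methods of Representation Theory* I, II, Wiley, 1981, 1987.

[Dr] A. Dress, Contributions to the theory of induced representations, in *Algebraic K-theory II*, Lecture Notes in Math. 342, 1973.

[En] S. Endo, The rationality problem for norm one tori, *Nagoya Math. J.* 202 (2011).

[EM] S. Endo, T. Miyata, On a classification of the function fields of algebraic tori, *Nagoya Math. J.* 56 (1975).

[FHY] M. Florence, A. Hoshi, A. Yamasaki, Rationality problem for norm one tori of tensor products of étale algebras and Hasse norm principle, arXiv:2605.17427.

[FF] R. J. Flores, R. M. Foote, Strongly closed subgroups of finite groups, *Adv. Math.* 222 (2009); arXiv:0809.3372.

[Go] D. Gorenstein, *Finite Groups*, 2nd ed., Chelsea, 1980.

[HHY] S. Hasegawa, A. Hoshi, A. Yamasaki, Rationality problem for norm one tori in small dimensions, *Math. Comp.* 89 (2020).

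[HKO1] S. Hasegawa, K. Kanai, Y. Oki, The rationality problem for multinorm one tori, arXiv:2504.04078.

[HKO2] S. Hasegawa, K. Kanai, Y. Oki, The rationality problem for multinorm one tori, II, arXiv:2604.02848.

[HY1] A. Hoshi, A. Yamasaki, Rationality problem for norm one tori, arXiv:1811.01676.

[HY2] A. Hoshi, A. Yamasaki, Rationality problem for norm one tori for dihedral extensions, arXiv:2302.06231.

[HY3] A. Hoshi, A. Yamasaki, Rationality problem for norm one tori for small non-Galois extensions, arXiv:2309.16187.

[Lo] M. Lorenz, *Multiplicative Invariant Theory*, Springer, 2005.

[MT] G. Malle, D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge, 2011.

[Se] G. M. Seitz, Flag-transitive subgroups of Chevalley groups, *Ann. of Math.* 97 (1973).
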